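\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\centerline{\bf Weighted Sobolev embeddings in non-smooth domains: short proofs}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT.}
\bigskip
{\small We give short proofs of the Gol'dshtein--Ukhlov embedding theorem for
weighted Sobolev spaces in both of its forms. For images of embedding domains
under homeomorphisms with bounded mean distortion, boundedness and compactness
follow from a single estimate, which also gives compactness in a limiting case.
For domains with anisotropic H\"older singularities, one linear contraction
represents the embedding as a geometrically convergent series of compact
operators. This yields the exact range of compactness for power weights.}
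\vskip 0.5cm

\centerline{\bf Introduction}
\bigskip

The integrability of a weighted Sobolev function near a singular boundary point
depends on the weight and on the shape of the singularity. Gol'dshtein and
Ukhlov [1] described this dependence by a general embedding theorem
[1, Theorem~5] and by its explicit form for anisotropic H\"older cusps
[1, Theorem~6]. (We use the statements and numbering of the arXiv version.)
Following [2], they map a regular domain $D$ onto the given domain $D'$ by a
homeomorphism $\varphi$ and factor the embedding as
$$
W^1_p(D',w)\overset{\varphi^*}{\longrightarrow}W^1_q(D)\hookrightarrow L_r(D)
\overset{(\varphi^{-1})^*}{\longrightarrow}L_s(D',w).
$$
This requires theorems on composition operators in Lebesgue spaces and in
seminormed and normed Sobolev spaces. It also requires density of smooth
functions, obtained from the weighted maximal theorem and a partition of unity.
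For cusps one must then construct a family of nonlinear homeomorphisms, estimate
two integrals and match three auxiliary parameters. The recent papers [3, 4]
follow the same route. Domains with peaks were also studied, for derivatives of
any order, in [5] and, by integral representations, in [6].

In the general theorem we keep the change of variable and the two applications
of H\"older's inequality from [1], but apply them to smooth functions only. The
outcome is an estimate for $\|u\mid L_s(E,w)\|$ on arbitrary Borel sets
$E\subset D'$. It passes to all functions by Fatou's lemma and gives compactness
by Vitali's theorem. No theorem on composition operators, no maximal function
and no partition of unity is needed. We also show that the Luzin $N$-property of
$\varphi$ follows from the hypotheses. It is used tacitly in [1] and is assumed
in the variant [3, Theorem~2.4].

For cusps we do not use the general theorem at all. A cusp is mapped into itself
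by a diagonal linear contraction $T$. We apply the classical Poincar\'e
inequality to the functions $u\circ T^k$ on one fixed Lipschitz domain and sum a
geometric series.

The devices themselves are known. Mollifiers with variable step are due to
Burenkov [7]; see [8] for the form used here. Estimating averages directly by the
$A_p$-condition is standard [9, Chapter~V]. For telescoping Poincar\'e
inequalities, and for passing from local to global compactness, see for example
[10]. Cutting a peak into cells and rescaling them is familiar from [11].

Section~1 contains definitions and an approximation lemma. In Section~2 we prove
the general theorem. Section~3 treats cusps and uses neither the lemma nor
Section~2. There we also show that Theorem~6 of [1] needs a correction for some
negative powers of $|x|$, and we prove it in every case in which it is true.

\bigskip
\centerline{\bf 1.~Weighted spaces}
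\bigskip

Let $D\subset\mathbb R^n$, $n\geq2$, be a domain, and let $w$ be a Borel function
that is locally summable and almost everywhere positive in $D$. We write
$$
w(E)=\int\limits_E w\,dx,\qquad
\|u\mid L_p(E,w)\|=\biggl(\int\limits_E|u|^pw\,dx\biggr)^{1/p}.
$$
The space $W^1_p(D,w)$ consists of the functions $u\in W^1_{1,\loc}(D)$ for which
$$
\|u\mid W^1_p(D,w)\|=\|u\mid L_p(D,w)\|+\|\nabla u\mid L_p(D,w)\|<\infty.
$$
The weight $w\equiv1$ is omitted from the notation. By $\chi_E$ we denote the
indicator of $E$, and by $C$ constants that depend only on the fixed data
(domains, weights, exponents and the homeomorphism).

Apart from basic real analysis, we use two classical unweighted results.

\vskip 0.2cm
{\bf (A)} {\it The Rellich--Kondrashov theorem and the Poincar\'e inequality}
(see [12]). Let $U$ be a bi-Lipschitz image of an open cube, $1\leq p,s<\infty$
and $1/s>1/p-1/n$. Then $W^1_p(U)\hookrightarrow L_s(U)$ is compact, and
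$$
\inf_{c\in\mathbb R}\|v-c\mid L_s(U)\|\leq C\|\nabla v\mid L_p(U)\|,
\qquad v\in W^1_p(U).
$$

{\bf (B)} {\it Change of variable.} A homeomorphism $\varphi:D\to D'$ of class
$W^1_{n,\loc}$ has the Luzin $N$-property (Reshetnyak's theorem, see [13]).
Consequently [14], for Borel functions $F\geq0$,
$$
\int\limits_{D'}F\,dy=\int\limits_D F(\varphi(x))\,|J(x,\varphi)|\,dx,
\qquad J(x,\varphi)=\det D\varphi(x).
$$

In the rest of this section and in Section~2 we make the standing assumption of
[1]: $1<p<\infty$ and $w$ is an $A_p$-weight on $\mathbb R^n$. This means that
$$
\frac{w(B)}{|B|}\biggl(\frac1{|B|}\int\limits_B w^{1/(1-p)}\,dx\biggr)^{p-1}\leq C
$$
for all balls $B$. H\"older's inequality then gives, for $f\geq0$,
\begin{equation}\label{ap}
\biggl(\frac1{|B|}\int\limits_B f\,dx\biggr)^p
\leq\frac{C}{w(B)}\int\limits_B f^pw\,dx.
\end{equation}

\vskip 0.3cm
{\bf Lemma~1.} Let $D'$ be a bounded domain. Every $u\in W^1_p(D',w)$ is the limit
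almost everywhere, as $\varepsilon\to0$, of functions
$u_\varepsilon\in C^\infty(D')$ such that
$\|u_\varepsilon\mid W^1_p(D',w)\|\leq C\|u\mid W^1_p(D',w)\|$.
\vskip 0.3cm

{\sc Proof.} Take $\delta\in C^\infty(\mathbb R^n)$, positive in $D'$ and zero
elsewhere, with $|\nabla\delta|\leq1$ (a series of bump functions with rapidly
decreasing coefficients). Then $\delta(y)\leq\dist(y,\partial D')$. Let
$\omega\in C_0^\infty(B(0,1))$ have integral $1$. For $y\in D'$ and
$0<\varepsilon\leq1/2$ put
$$
B_y=B(y,\varepsilon\delta(y)),\qquad
u_\varepsilon(y)=\int\limits_{B(0,1)}u(y+\varepsilon\delta(y)\xi)\,\omega(\xi)\,d\xi.
$$
The substitution $z=y+\varepsilon\delta(y)\xi$ shows that $u_\varepsilon$ is smooth
and tends to $u$ at Lebesgue points. By differentiation under the integral sign,
$|u_\varepsilon(y)|+|\nabla u_\varepsilon(y)|$ is at most $C$ times the mean of
$f=|u|+|\nabla u|$ over $B_y$.

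If $z\in B_y$, then $|\delta(z)-\delta(y)|\leq\delta(y)/2$, so that
$y\in2B_z\subset4B_y$. Hence \eqref{ap}, applied to $f\chi_{B_y}$ on $4B_y$, gives
$$
\bigl(|u_\varepsilon(y)|+|\nabla u_\varepsilon(y)|\bigr)^p
\leq\frac{C}{w(4B_y)}\int\limits_{B_y}f^pw\,dz
\leq C\int\limits_{D'}\frac{\chi_{2B_z}(y)}{w(2B_z)}\,f(z)^pw(z)\,dz.
$$
Multiply by $w(y)$ and integrate over $D'$. By Fubini's theorem the right side
becomes at most $C\int_{D'}f^pw\,dz$. \hfill$\square$

\bigskip
\centerline{\bf 2.~Embeddings in general domains}
\bigskip

Let $1\leq q\leq p$, $q<n$ and $q^*=nq/(n-q)$. An embedding domain $D$ in the
sense of [1] is, by definition, bounded and satisfies
\begin{equation}\label{sp}
\inf_{c\in\mathbb R}\|v-c\mid L_{q^*}(D)\|\leq C\|\nabla v\mid L_q(D)\|,
\qquad v\in W^1_{1,\loc}(D).
\end{equation}
We need this for the given $q$ only. For a homeomorphism $\varphi:D\to D'$ of class
$W^1_{1,\loc}$ set
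$$
\rho(x)=|J(x,\varphi)|\,w(\varphi(x)).
$$
The homeomorphism is called $w$-weighted $(p,q)$-quasiconformal if
\begin{equation}\label{qc}
|D\varphi|=\kappa\,\rho^{1/p}\ \text{ almost everywhere, for some }
\kappa\in L_{pq/(p-q)}(D).
\end{equation}
This is the definition of [1] written as a product. A Lebesgue exponent with zero
denominator is read as $\infty$.

\vskip 0.3cm
{\bf Theorem~1.} Let $\varphi$ be a $w$-weighted $(p,q)$-quasiconformal
homeomorphism of an embedding domain $D$ onto a bounded domain $D'$. Suppose that
$\rho\in L_{r/(r-s)}(D)$, where $p\leq s\leq r\leq q^*$. Then the embedding
$$
W^1_p(D',w)\hookrightarrow L_s(D',w)
$$
is bounded, and it is compact if $s<q^*$.
\vskip 0.3cm

{\sc Proof.} Since $|D|<\infty$, increasing $r$ only weakens the hypothesis. So let
$r=q^*$, and put $t=r/(r-s)$. By \eqref{qc} and H\"older's inequality,
$|D\varphi|\in L_m(D)$, where
$$
\frac1m=\frac1q-\frac1p+\frac1{pt}=\frac1q-\frac{s}{pr}
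\leq\frac1q-\frac1r=\frac1n.
$$
Thus (B) applies, and $\int_{D'}Fw\,dy=\int_D(F\circ\varphi)\rho\,dx$ for Borel
$F\geq0$.

Let $u$ be smooth, $\|u\mid W^1_p(D',w)\|\leq1$, and $v=u\circ\varphi$. By the chain
rule,
$$
|\nabla v|\leq\kappa\cdot(|\nabla u|\circ\varphi)\rho^{1/p}.
$$
The factor after $\kappa$ has norm at most $1$ in $L_p(D)$, so
$\|\nabla v\mid L_q(D)\|\leq C$. By \eqref{sp} there is a number $c$ with
$\|v-c\mid L_r(D)\|\leq C$. Hence, for every Borel set $E\subset D'$,
$$
\int\limits_E|u-c|^sw\,dy=\int\limits_{\varphi^{-1}(E)}|v-c|^s\rho\,dx
\leq C\|\rho\mid L_t(\varphi^{-1}(E))\|.
$$
Take $E=D'$. Since $p\leq s$ and $0<w(D')<\infty$, both $u$ and $u-c$ have norm at
most $C$ in $L_p(D',w)$, whence $|c|\leq C$. Therefore $\|v\mid L_r(D)\|\leq C$,
and we may take $c=0$ above. We obtain
\begin{equation}\label{main}
\int\limits_E|u|^sw\,dy\leq
C\,\|\rho\mid L_t(\varphi^{-1}(E))\|\cdot\|u\mid W^1_p(D',w)\|^s
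\end{equation}
for smooth $u$, and then for all $u$ by Lemma~1 and Fatou's lemma. With $E=D'$ this
is boundedness.

Now let $s<q^*$, that is, $t<\infty$, and let $\{u_j\}$ be bounded in
$W^1_p(D',w)$. By \eqref{ap} it is bounded in $W^1_1(D')$. Applying (A) on
countably many cubes that cover $D'$, we find a subsequence converging almost
everywhere. The finite measure $E\mapsto\int_{\varphi^{-1}(E)}\rho^t\,dx$ is
absolutely continuous with respect to $w(E)=\int_{\varphi^{-1}(E)}\rho\,dx$. So by
\eqref{main} the functions $|u_j|^s$ are uniformly integrable with respect to
$w\,dy$. By Vitali's theorem the subsequence converges in $L_s(D',w)$.
\hfill$\square$

\vskip 0.3cm
{\bf Remark~1.} Theorem~5 of [1] has the same hypotheses and asserts compactness
for $s\leq r<q^*$. Theorem~1 contains it and adds compactness for $s<r=q^*$.

\bigskip
\centerline{\bf 3.~Embeddings in domains with H\"older singularities}
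\bigskip

Fix $\gamma_1,\dots,\gamma_{n-1}\geq1$, put $\gamma=1+\gamma_1+\dots+\gamma_{n-1}$,
and consider the cusp
$$
H_g=\{x\in\mathbb R^n:\ 0<x_n<1,\ \ 0<x_i<x_n^{\gamma_i},\ i=1,\dots,n-1\}.
$$
No $A_p$-condition is imposed in this section. We allow two different power
weights, since the proof is the same.

\vskip 0.3cm
{\bf Theorem~2.} Let $\alpha,\beta\in\mathbb R$, $1\leq p<\alpha+\gamma$ and
$1\leq s<\infty$. The space $W^1_p(H_g,|x|^\alpha)$ is compactly embedded in
$L_s(H_g,|x|^\beta)$ if and only if
\begin{equation}\label{cond}
\frac1s>\frac1p-\frac1n\qquad\text{and}\qquad
\frac{\beta+\gamma}{s}>\frac{\alpha+\gamma}{p}-1.
\end{equation}
\vskip 0.3cm

{\sc Proof.} Put $a=(\alpha+\gamma)/p-1>0$ and $b=(\beta+\gamma)/s$.

{\it Sufficiency.} Let
$$
Tx=(2^{-\gamma_1}x_1,\dots,2^{-\gamma_{n-1}}x_{n-1},2^{-1}x_n),
$$
$$
E=H_g\cap\{x_n>1/2\},\qquad U=H_g\cap\{x_n>1/4\}.
$$
The layers $T^kE=H_g\cap\{2^{-k-1}<x_n<2^{-k}\}$, $k\geq0$, partition $H_g$ up to a
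null set. In the bi-Lipschitz coordinates $x_i/x_n^{\gamma_i}$, $x_n$ the domain $U$
is a box, so (A) holds in $U$. Since $E\cup TE\subset U$ and $v\circ T-v$ does not
change when a constant is subtracted from $v$, (A) gives
\begin{equation}\label{step}
\|v\circ T-v\mid L_s(E)\|\leq C\|\nabla v\mid L_p(U)\|,\qquad v\in W^1_p(U).
\end{equation}

Let $\|u\mid W^1_p(H_g,|x|^\alpha)\|\leq1$ and $u_k=u\circ T^k$. The map $T^k$ has
norm $2^{-k}$ and determinant $2^{-k\gamma}$, and
$2^{-k-2}\leq|x|\leq\sqrt n\,2^{-k}$ on $T^kU$. Hence, with $C$ independent of $k$,
$$
\|\nabla u_k\mid L_p(U)\|\leq C2^{ka},\qquad
\|u\mid L_s(T^kE,|x|^\beta)\|\leq C2^{-kb}\|u_k\mid L_s(E)\|.
$$
Adding the inequalities \eqref{step} for $v=u_0,\dots,u_{k-1}$, we get
$$
\|u_k\mid L_s(E)\|\leq\|u\mid L_s(E)\|+C\sum_{j<k}2^{ja}\leq C2^{ka}.
$$
So the operator $i_ku=\chi_{T^kE}\,u$ from $W^1_p(H_g,|x|^\alpha)$ to
$L_s(H_g,|x|^\beta)$ has norm at most $C2^{-k(b-a)}$. It is compact, because by (A)
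the map $u\mapsto u_k$ is compact into $L_s(U)$. Since $b>a$, the embedding
$\sum_k i_k$ is a norm convergent series of compact operators, and so it is compact.

{\it Necessity.} Take $x^0\in H_g$ and nonzero functions
$\eta\in C_0^\infty(\mathbb R^n)$, $\psi\in C_0^\infty((1/2,1))$. As
$\lambda\to\infty$, the families
$$
\lambda^{n/p-1}\eta(\lambda(x-x^0))\qquad\text{and}\qquad\lambda^a\psi(\lambda x_n)
$$
stay bounded in $W^1_p(H_g,|x|^\alpha)$ and tend to zero almost everywhere.
Compactness forces them to tend to zero in $L_s(H_g,|x|^\beta)$. Their norms there
are comparable to $\lambda^{n/p-1-n/s}$ and $\lambda^{a-b}$, which gives
\eqref{cond}. \hfill$\square$

\vskip 0.3cm
For $\beta=\alpha$ the second condition in \eqref{cond} reads
$1/s>1/p-1/(\alpha+\gamma)$, and we obtain

\vskip 0.3cm
{\bf Corollary~1.} Let $1\leq p<\alpha+\gamma$, $1\leq s<\infty$ and
$d=\max\{n,\alpha+\gamma\}$. The space $W^1_p(H_g,|x|^\alpha)$ is compactly embedded
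in $L_s(H_g,|x|^\alpha)$ if and only if $s<dp/(d-p)$.
\vskip 0.3cm

We now compare this with the earlier statements. Theorem~6 of [1] asserts
compactness for
$$
-n<\alpha<n(p-1),\qquad1<p<\alpha+\gamma,\qquad
1\leq s<\frac{(\alpha+\gamma)p}{\alpha+\gamma-p}.
$$
If $\alpha+\gamma\geq n$, in particular if $\alpha\geq0$, Corollary~1 gives this
whole range and removes the first restriction. If $\alpha+\gamma<n$, it proves the
assertion for $s<np/(n-p)$ and shows that it is false for the remaining $s$. For
instance, for $n=\gamma=3$, $p=2$, $\alpha=-1/2$ the stated range is $s<10$ and the
true range is $s<6$. The obstruction lies at interior points, where the weight has
no effect. In the same way, the inequality for $s$ in [1, Corollary~2] must be
strict.

The case $\alpha=0$ of Theorem~2 gives Theorem~8 of [1], to which the first
condition in \eqref{cond} must again be added. The case $\beta=0$ gives
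Theorem~2.5 of [3], whose assumption $\alpha>p(n-\gamma)/n$ makes the first condition
follow from the second. The zero-order term of the norm is unweighted in [3]. This
does not affect our proof of sufficiency, in which that term enters the norm
estimate only on $U$.

\vskip 0.5cm
\centerline{REFERENCES}

\begin{enumerate}
\item
Gol'dshtein V., Ukhlov A. {\it Weighted Sobolev spaces and embedding theorems.}//
Trans. Amer. Math. Soc. -- 2009. -- V.~361. -- P.~3829--3850; arXiv:math/0703725.

\item
Gol'dshtein V., Gurov L. {\it Applications of change of variables operators for exact
embedding theorems.}// Integral Equations Operator Theory -- 1994. -- V.~19. --
P.~1--24.

\item
Garain P., Pchelintsev V., Ukhlov A. {\it On $(p,q)$-eigenvalues of the weighted
$p$-Laplace operator in outward H\"older cuspidal domains.}// arXiv:2311.08895.

\item
Menovschikov A., Ukhlov A. {\it Nonlinear Neumann eigenvalues in outward cuspidal
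domains with weighted measure.}// Rend. Circ. Mat. Palermo (2) -- 2026. -- V.~75. --
Article~91; arXiv:2502.18103.

\item
Maz'ya V.~G., Poborchi S.~V. {\it Imbedding theorems for Sobolev spaces on domains
with peak and on H\"older domains.}// St. Petersburg Math. J. -- 2007. -- V.~18. --
P.~583--605.

\item
Besov O.~V. {\it Conditions for embeddings of Sobolev spaces on a domain with
anisotropic peak.}// Proc. Steklov Inst. Math. -- 2022. -- V.~319. -- P.~43--55.

\item
Burenkov V.~I. {\it Sobolev spaces on domains.} -- Stuttgart: Teubner, 1998.

\item
Hinterm\"uller M., Papafitsoros K., Rautenberg C.~N. {\it Variable step mollifiers and
applications.}// arXiv:1910.02751.

\item
Stein E.~M. {\it Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals.} -- Princeton: Princeton Univ. Press, 1993.

\item
Haj\l asz P., Koskela P. {\it Isoperimetric inequalities and imbedding theorems in
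irregular domains.}// J. London Math. Soc. (2) -- 1998. -- V.~58. -- P.~425--450.

\item
Maz'ya V.~G., Poborchi S.~V. {\it Differentiable functions on bad domains.} --
Singapore: World Scientific, 1997.

\item
Maz'ya V. {\it Sobolev spaces.} -- Berlin: Springer, 1985.

\item
Mal\'y J., Martio O. {\it Lusin's condition (N) and mappings of the class
$W^{1,n}$.}// J. Reine Angew. Math. -- 1995. -- V.~458. -- P.~19--36.

\item
Haj\l asz P. {\it Change of variables formula under minimal assumptions.}//
Colloq. Math. -- 1993. -- V.~64. -- P.~93--101.
\end{enumerate}

\end{document}
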